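\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\def\eps{\varepsilon}
\def\nn{\mathbf{n}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dive}{div}

\title{On the Langevin equation\\ with a singular potential and elastic impacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove strong existence and pathwise uniqueness, from every interior initial position, for the underdamped Langevin equation with elastic impacts and non-degenerate additive or multiplicative noise. The potential is an arbitrary lower semicontinuous convex function with solid domain, from which a finite convex function of at most quadratic growth may be subtracted. Thus the force may be discontinuous or unbounded, and the walls may have any convex shape. Without noise, uniqueness is false in this class. For additive noise we obtain uniqueness path by path. We also show that penalized equations converge, that the impacts are isolated and specular, and that the accelerated rate of convergence to equilibrium holds for every log-concave density. The proofs combine $L^1$-estimates on the force with a bound on its oscillation along a single trajectory.
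\end{abstract}

\section{Introduction}

The Langevin equation describes a massive particle that moves in a potential $\psi$ while being slowed down and shaken by the surrounding medium. It is a basic model of molecular dynamics, and a common tool for sampling from the density proportional to $e^{-\psi}$. In its classical form it reads
\[
 dX_t=V_t\,dt\,,\qquad dV_t=-\nabla\psi(X_t)\,dt-\gamma V_t\,dt+\sqrt{2\gamma}\,dW_t\,,
\]
where $X$ and $V$ are the position and the velocity in $\R^d$, $\gamma>0$ is the friction and $W$ is a Brownian motion.

In many applications $\psi$ is neither smooth nor finite. We write it as a difference $\psi=U-\Pi$ of convex functions, where $U$ may take the value $+\infty$. Some examples are
\begin{gather*}
 \psi_{wall}(x)=\begin{cases}0&\text{if }x\in Q\,,\\+\infty&\text{otherwise}\,,\end{cases}\qquad
 \psi_{abs}(x)=\sum_i|a_i\cdot x|\,,\qquad \psi_{kink}(x)=(|x|-1)^2\,,\\
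 \psi_{log}(x)=\sum_i\big((1+x_i)\ln(1+x_i)+(1-x_i)\ln(1-x_i)-cx_i^2\big)\,,\quad x\in[-1,1]^d\,.
\end{gather*}
The first one confines the particle to a closed convex set $Q$. The next two have a discontinuous force. The last one has a force that blows up at a wall which the particle can reach. In all cases gradients must be replaced by subdifferentials, and a law of impact must be prescribed. We consider elastic impacts.

The deterministic inclusion $\ddot x+\partial U(x)\ni f$ was studied by Schatzman \cite{Sch}. She constructed energy-conserving solutions for a general convex $U$ and showed that they need not be unique; see also \cite{Bre}, and \cite{ACR} for other approximations. Uniqueness is known for analytic data \cite{Per,Bal}, and for generic forces in the one-dimensional bounce problem \cite{CP}. In the absence of walls, a force of bounded variation generates a unique flow in the sense of DiPerna and Lions \cite{Bou,Amb}. This gives no information about a prescribed initial datum.

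It is natural to ask whether noise restores uniqueness. Following a question of Maury, Bertoin \cite{Ber} proved uniqueness in law on a half-line with inelastic impacts, and Jacob \cite{Jac} treated partially elastic ones. For specular reflection, the process was constructed in a half-space in \cite{Spi}, and Bossy and Jabir \cite{BJ} proved existence and pathwise uniqueness in smooth domains. A second line of work deals with rough forces in the whole space. Pathwise uniqueness holds for forces that are H\"older continuous in $x$ with exponent above $2/3$ \cite{CdR,WZ}, also path by path \cite{Pri}. It holds too for forces with at least $2/3$ of a derivative in $L^p$, $p$ large \cite{FFPV,Zha}. Very recently Chen and Hao \cite{CH} reached the H\"older exponent $1/2$. None of these conditions allows a jump across a hypersurface. Champagnat and Jabin \cite{CJ} admit Sobolev forces, but for almost every initial datum. In sampling, a non-smooth potential is often replaced by its Moreau--Yosida regularization \cite{GSS,JLS}. To our knowledge, neither the well-posedness of the limiting dynamics nor the convergence to it was known for a general convex potential.

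In this paper we show that noise does restore uniqueness for Schatzman's inclusion, from every interior initial position and with no growth or smoothness condition on $U$ or on its domain. The difficulty is that the noise acts on the velocity and the singularity on the position, so that the monotonicity of $\partial U$ gives no contraction. We use convexity in another way: the oscillation of $\partial U$ on a ball is controlled by the mass of the measure $\Delta U$ on a slightly larger ball. Two trajectories that separate at time $s$ are still at distance $o(t-s)$. We show that this forces one of them to collect too much mass at \emph{every} small scale, and Fatou's lemma excludes such behaviour. Near the wall $\Delta U$ may have infinite mass, but it is integrable against the distance to the wall, and this is exactly what the argument requires.

Several ingredients come from earlier work. The $L^1$-bound on the force through an interior point is classical for multivalued equations \cite{Sch,Cep}. Passing to the limit in a Yosida approximation by $L^1$-estimates, along subsequences that depend on the sample point, is a technique used for stochastic PDEs in \cite{MS,Sca}. The comparison of an arbitrary trajectory with a good one, through an estimate involving only the latter, appears in Caravenna and Crippa \cite{CC}. The weight $t-s$ is in the spirit of Nagumo's uniqueness criterion.

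The paper is organized as follows. We study the system
\begin{align}
 \label{eq1} &dX_t=V_t\,dt\,,\\
 \label{eq2} &dV_t+\partial U(X_t)\,dt-\partial\Pi(X_t)\,dt\ni b(X_t,V_t)\,dt+\sigma(X_t,V_t)\,dW_t\,,\\
 \label{eq3} &|V_t|=|V_{t-}|\,,\qquad (X_0,V_0)=(x_0,v_0)\,.
\end{align}
Section~\ref{s:main} contains the assumptions, the notion of solution and the statements. In Section~\ref{s:exist} we construct weak solutions and estimate their occupation measure. In Section~\ref{s:uniq} we prove that their trajectories cannot branch, and we deduce well-posedness and convergence. Section~\ref{s:reg} describes the solution and its long-time behaviour.

\section{Assumptions and main results}\label{s:main}

\subsection{Notation, setting and assumptions}

A stochastic basis is a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t),\P)$ satisfying the usual conditions, together with a $d$-dimensional $(\mathscr F_t)$-Brownian motion $W$. We write $z=(x,v)$ and $Z=(X,V)$. The symbol $|\cdot|$ denotes Euclidean norms and Lebesgue measure, and $B(x,r)$ is an open ball. We set
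\[
 \mathcal C:=C([0,\infty);\R^d)\,,\qquad \cX:=\mathcal C\times L^2_{loc}([0,\infty);\R^d)\,,
\]
which are Polish spaces for the topologies of convergence on bounded intervals. The following assumptions are in force throughout.
\begin{itemize}
 \item[(H1)] $U:\R^d\to[0,+\infty]$ is convex and lower semicontinuous, and $D:=\inte\dom U\neq\emptyset$.
 \item[(H2)] $\Pi:\R^d\to\R$ is convex, and $|\eta|\le C(1+|x|)$ whenever $\eta\in\partial\Pi(x)$.
 \item[(H3)] $b:\R^{2d}\to\R^d$ and $\sigma:\R^{2d}\to\R^{d\times d}$ are Lipschitz continuous, and $\sigma$, $\sigma^{-1}$ are bounded.
 \item[(H4)] $z_0=(x_0,v_0)\in D\times\R^d$.
\end{itemize}
The sign of $U$ is a normalization, since the same affine function can be added to $U$ and $\Pi$.

We will use the Gaussian bound of Delarue and Menozzi \cite[Thm.~1.1]{DM}. If $\sigma$ satisfies (H3), the solution to the free equation
\begin{equation}\label{free}
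 d\bar X=\bar V\,dt\,,\qquad d\bar V=\sigma(\bar Z)\,dW\,,\qquad \bar Z_0=z_0\,,
\end{equation}
has at each time $t\in(0,1]$ a density $p_t$ with
\begin{equation}\label{gauss}
 p_t(x,v)\le \frac{C}{t^{2d}}\exp\Big(-\frac{|x-x_0-tv_0|^2}{Ct^3}-\frac{|v-v_0|^2}{Ct}\Big)\,.
\end{equation}
Here $C$ depends only on $d$, the Lipschitz constant of $\sigma$ and the bounds on $\sigma,\sigma^{-1}$.

\subsection{Concept of solution and main results}

The force exerted by $U$ is a measure in time, whose atoms are the impacts. Formally $dk_t\in\partial U(x_t)\,dt$, and we express this by the subgradient inequality, as in \cite{Sch,Cep}.

\begin{defin}[Elastic motion]\label{d:motion}
An elastic motion from $z_0$ is a triple $(x,v,g)$ of functions $[0,\infty)\to\R^d$ with the following properties.
\begin{itemize}
 \item[(a)] $v$ is c\`adl\`ag and starts at $v_0$, $x_t=x_0+\int_0^tv_s\,ds$, and $t\mapsto U(x_t)$ is locally integrable.
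 \item[(b)] $g_t=k_t-\int_0^t\eta_s\,ds$, where $\eta_t\in\partial\Pi(x_t)$ for a.e.~$t$, and $k$ is a c\`adl\`ag function of locally bounded variation with $k_0=0$ such that, as measures on $(0,\infty)$,
 \begin{equation}\label{vi}
  (y-x_t)\cdot dk_t\le\big(U(y)-U(x_t)\big)\,dt\qquad\forall\,y\in\dom U\,.
 \end{equation}
 \item[(c)] $v+g$ is continuous, and $|v_t|=|v_{t-}|$ for every $t>0$.
\end{itemize}
\end{defin}

\begin{rmk}\label{r:basic}
By (a), $x_t\in\overline D$ for all $t$. Looking at the atoms in \eqref{vi}, we see that $v_{t-}-v_t=k_t-k_{t-}$ lies in the normal cone to $\overline D$ at $x_t$. Moreover, on any open interval on which $x_t\in D$ we have $dk=\xi\,dt$ with $\xi_t\in\partial U(x_t)$ a.e. Indeed, if $\overline{B(a,r)}\subset D$, the choices $y=a\pm re_i$ give $r|dk^i|\le C\,dt+|x_t-a|\,|dk|$. Hence $|dk|\le C\,dt$ as long as $|x_t-a|\le r/(2d)$. It remains to let $y$ range over a countable dense subset of $D$.
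\end{rmk}

\begin{defin}[Solution]
A solution to \eqref{eq1}--\eqref{eq3} on a stochastic basis is an adapted c\`adl\`ag process $Z=(X,V)$ such that, setting
\[
 G_t:=v_0-V_t+\int_0^tb(Z_s)\,ds+\int_0^t\sigma(Z_{s-})\,dW_s\,,
\]
the triple $(X,V,G)$ is almost surely an elastic motion from $z_0$. It is strong if it is adapted to the augmented filtration of $W$.
\end{defin}

\begin{thm}[Existence and uniqueness]\label{t:wp}
On every stochastic basis, problem \eqref{eq1}--\eqref{eq3} has a solution. It is unique up to indistinguishability, and it is strong.
\end{thm}

For additive noise, uniqueness holds path by path in the sense of Davie \cite{Dav}: competitors need not be adapted.

\begin{thm}[Path-by-path uniqueness, additive noise]\label{t:pbp}
Let $\sigma$ be constant. For $\P$-almost every $\omega$, the triple $(X,V,G)(\omega)$ is the only elastic motion $(x,v,g)$ from $z_0$ such that
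\[
 v_t+g_t=v_0+\int_0^tb(x_s,v_s)\,ds+\sigma W_t(\omega)\qquad\forall\,t\ge0\,.
\]
\end{thm}

We call a sequence $(U_n,\Pi_n,b_n,\sigma_n,z_0^n)$ an \emph{admissible approximation} if:
\begin{itemize}
 \item $U_n\ge0$ and $\Pi_n$ are finite and convex, and $\nabla U_n,\nabla\Pi_n,b_n,\sigma_n$ are Lipschitz continuous for each $n$;
 \item $U_n\to U$ pointwise in $D$, and $\liminf_nU_n(y_n)\ge U(y)$ whenever $y_n\to y$ in $\R^d$;
 \item $\Pi_n\to\Pi$ pointwise, and $|\nabla\Pi_n(x)|\le C(1+|x|)$ with $C$ independent of $n$;
 \item $b_n\to b$ and $\sigma_n\to\sigma$ uniformly, and $z_0^n\to z_0$.
\end{itemize}
The Moreau--Yosida regularizations of $U$ and $\Pi$ are an example. We denote by $Z^n=(X^n,V^n)$ the solution to
\begin{equation}\label{app}
 dX^n=V^n\,dt\,,\qquad dV^n=F_n(Z^n)\,dt+\sigma_n(Z^n)\,dW\,,\qquad Z^n_0=z^n_0\,,
\end{equation}
where $F_n(z):=-\nabla U_n(x)+\nabla\Pi_n(x)+b_n(z)$.

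\begin{thm}[Convergence of the approximations]\label{t:conv}
For every admissible approximation, $Z^n\to Z$ in probability in $\cX$, and $Z^n_t\to Z_t$ in probability for every $t\ge0$.
\end{thm}

\begin{thm}[Regularity]\label{t:reg}
The law of $X_t$ is absolutely continuous for every $t>0$. Moreover, the following holds almost surely.
\begin{itemize}
 \item[(i)] The set $J:=\{t:X_t\in\partial D\}$ is locally finite. For $t\in J$, the set $\overline D$ has a unique outer unit normal $\nn_t$ at $X_t$, with $V_{t-}\cdot\nn_t>0$ and $V_t=V_{t-}-2(V_{t-}\cdot\nn_t)\nn_t$.
 \item[(ii)] $\psi=U-\Pi$ is differentiable at $X_t$ for a.e.~$t$, $\nabla\psi(X)$ is locally integrable, and
 \[
  G_t=\int_0^t\nabla\psi(X_s)\,ds+\sum_{s\in J,\ s\le t}2(V_{s-}\cdot\nn_s)\nn_s\,.
 \]
 \item[(iii)] For every $t\ge0$,
 \begin{equation}\label{energy}
  \frac{|V_t|^2}2+\psi(X_t)=\frac{|v_0|^2}2+\psi(x_0)+\int_0^t\Big(V\cdot b(Z)+\frac{|\sigma(Z)|^2}2\Big)ds+\int_0^tV_{s-}\cdot\sigma(Z_{s-})\,dW_s\,.
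 \end{equation}
\end{itemize}
\end{thm}

The last result applies this to sampling. It removes all regularity assumptions from the convex case of the estimate of Cao, Lu and Wang \cite{CLW}. Rates for specular reflection are also studied in \cite{DFZ}.

\begin{thm}[Log-concave densities]\label{t:erg}
Let $\Pi=0$, $b=-\gamma v$, $\sigma=\sqrt{2\gamma}\,I$ with $\gamma>0$, and $e^{-U}\in L^1(\R^d)$. Let $m$ be the spectral gap of the probability measure proportional to $e^{-U}dx$. The solutions form a Markov family on $D\times\R^d$, whose semigroup $P_t$ leaves invariant the probability measure $\pi\propto e^{-U(x)-|v|^2/2}\,dx\,dv$. There are universal constants $C,c>0$ such that
\[
 \|P_tf-\pi(f)\|_{L^2(\pi)}\le C\exp\Big(-\frac{c\,m\gamma}{m+\gamma^2}\,t\Big)\|f-\pi(f)\|_{L^2(\pi)}\qquad\forall\,f\in L^2(\pi)\,,\ t\ge0\,.
\]
\end{thm}

\begin{rmk}
The noise cannot be dropped. Let $b=\sigma=0$. If $\psi=\psi_{wall}$ with $Q=[0,\infty)^2$, the particle with $x_0=(1,1)$ and $v_0=(-1,-1)$ may leave the corner with any velocity in $Q$ of norm $\sqrt2$. If $d=1$ and $\psi(x)=-|x|$, the particle at rest at the origin may stay there or leave at any time. We do not treat initial positions on $\partial D$ or inelastic impacts, and Theorem~\ref{t:conv} gives no rate.
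\end{rmk}

\section{Existence of weak solutions}\label{s:exist}

\subsection{The approximated problem}

Fix an admissible approximation. Constants in this section do not depend on $n$, and we discard finitely many indices when needed. Pointwise convergence of finite convex functions on an open convex set is locally uniform \cite[Thm.~10.8]{Roc}. Hence $\Pi_n\to\Pi$ locally uniformly, $U_n\to U$ locally uniformly in $D$, and $(\nabla U_n)$ is bounded on each compact subset of $D$. We set
\[
 K^n_t:=\int_0^t\nabla U_n(X^n)\,ds\,,\quad H^n_t:=\int_0^t\nabla\Pi_n(X^n)\,ds\,,\quad N^n_t:=\int_0^tb_n(Z^n)\,ds+\int_0^t\sigma_n(Z^n)\,dW\,,
\]
so that $V^n=v_0^n-K^n+H^n+N^n$. We also set $\cE^n:=\frac12|V^n|^2+U_n(X^n)$.

One particular choice will be called the \emph{smooth approximation}. Take the Moreau--Yosida regularizations of $U$ and $\Pi$ with parameter $1/n$. Convolve them, as well as $b$ and $\sigma$, with an even mollifier supported in the ball of radius $1/n$, and let $z_0^n=z_0$. The convolution increases the two regularizations by at most $1/(2n)$, so this sequence is admissible. All derivatives of $F_n$ and $\sigma_n$ of positive order are bounded, and $b_n,\sigma_n$ satisfy (H3) uniformly in $n$.

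\subsection{The first estimate}

By It\^o's formula,
\begin{equation}\label{energy_n}
 \cE^n_t=\cE^n_0+\int_0^tV^n\cdot dH^n+\int_0^t\Big(V^n\cdot b_n(Z^n)+\frac{|\sigma_n(Z^n)|^2}2\Big)ds+\int_0^tV^n\cdot\sigma_n(Z^n)\,dW\,.
\end{equation}
Since $\nabla\Pi_n$ and $b_n$ grow at most linearly and $\sigma_n$ is bounded, the Burkholder--Davis--Gundy and Gronwall inequalities give
\begin{equation}\label{est1}
 \E\sup_{t\le T}\big(|X^n_t|^2+\cE^n_t\big)\le C_T\,.
\end{equation}
Choose $r>0$ with $\overline{B(x_0,r)}\subset D$. For $y$ in this ball, $\nabla U_n(x)\cdot(y-x)\le U_n(y)\le C$. Maximizing over $y$ we get
\[
 r|\nabla U_n(x)|\le\nabla U_n(x)\cdot(x-x_0)+C\,.
\]
On the other hand, integration by parts yields
\[
 \int_0^T(X^n-x_0)\cdot dK^n=\int_0^T|V^n|^2\,dt-\big[(X^n-x_0)\cdot V^n\big]_0^T+\int_0^T(X^n-x_0)\cdot d(H^n+N^n)\,.
\]
Taking expectations and using \eqref{est1}, we obtain
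\begin{equation}\label{est2}
 \E\int_0^T|\nabla U_n(X^n_t)|\,dt\le C_T\,.
\end{equation}
By \eqref{est1} and Kolmogorov's criterion, $X^n,H^n,N^n$ are tight in $\mathcal C$. By \eqref{est2} and Helly's theorem, $K^n$ is tight in $L^2_{loc}$. Therefore \emph{$(Z^n)$ is tight in $\cX$}.

\subsection{The passage to the limit}

\begin{lem}\label{l:limit}
On a stochastic basis with Brownian motion $W$, let $(Z^n,W^n)$ be random variables having the law of the pair $(Z^n,W)$ in \eqref{app}. Suppose that $(Z^n,W^n)\to(Z,W)$ almost surely in $\cX\times\mathcal C$ and that $X$ is adapted. Then $V$ has a c\`adl\`ag representative for which $Z$ is a solution and \eqref{energy} holds.
\end{lem}

\begin{proof}
Since $V=\dot X$ a.e., $V$ has a predictable representative. The integrands $\sigma_n(Z^n)$ and $V^n\cdot\sigma_n(Z^n)$ converge almost surely in $L^2_{loc}$. When integrands and Brownian motions converge in this way, the stochastic integrals converge in probability in $L^2_{loc}$ \cite[Lem.~2.1]{DGT}. Note also that $\int_0^tV^n\cdot dH^n=\Pi_n(X^n_t)-\Pi_n(x^n_0)$. So along a subsequence, almost surely,
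\[
 N^n\to N:=\int_0^\cdot b(Z)\,ds+\int_0^\cdot\sigma(Z)\,dW\,,\qquad \cE^n\to\cE\qquad\text{in }L^1_{loc}\,,
\]
where $\cE_t$ is the right-hand side of \eqref{energy} plus $\Pi(X_t)$. Both $N$ and $\cE$ are continuous.

Apply Fatou's lemma to a weighted sum of the integrals in \eqref{est2} over $T\in\mathbb N$. For almost every $\omega$ we find a further subsequence, depending on $\omega$, along which the variation of $K^n$ is bounded on every bounded interval. Fix such an $\omega$. We may also assume that $\nabla\Pi_n(X^n)$ converges weakly$^*$ in $L^\infty_{loc}$ to some $\eta$. Passing to the limit in the subgradient inequality for $\Pi_n$ gives $\eta_t\in\partial\Pi(X_t)$ a.e. Now
\[
 K^n\to K:=v_0+\int_0^\cdot\eta\,ds+N-V\qquad\text{in }L^1_{loc}\,,
\]
so $K$ has locally bounded variation and $dK^n\to dK$ vaguely on $(0,\infty)$. We take the c\`adl\`ag representatives of $K$ and $V$. Then $V$ is the right derivative of $X$, so it is adapted. As $x_0\in D$, the functions $K^n$ are equi-Lipschitz near $t=0$, whence $K_0=0$.

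We have $U_n(X^n)\to u:=\cE-\frac12|V|^2$ in $L^1_{loc}$, and $u\ge U(X)$ a.e.~by admissibility. Since $u$ is c\`adl\`ag and $U$ is lower semicontinuous,
\begin{equation}\label{lower}
 U(X_s)\le\min\{u_s,u_{s-}\}\qquad\forall\,s>0\,.
\end{equation}
For $y\in D$, we let $n\to\infty$ in $(y-X^n)\cdot dK^n\le(U_n(y)-U_n(X^n))\,dt$ and get
\begin{equation}\label{vi_u}
 (y-X_t)\cdot dK_t\le(U(y)-u_t)\,dt\,.
\end{equation}
This extends to $y\in\dom U$, by using $(1-\theta)y+\theta x_0\in D$ and letting $\theta\searrow0$. In particular we can take $y=X_s$. As $X$ is locally Lipschitz,
\[
 \int_s^{s+h}\big(u_t-U(X_s)\big)\,dt\le Ch\,|dK|\big((s,s+h)\big)=o(h)\qquad\text{as }h\searrow0\,.
\]
Thus $u_s\le U(X_s)$, and the interval $(s-h,s)$ gives $u_{s-}\le U(X_s)$. Together with \eqref{lower}, this shows that $u_s=u_{s-}=U(X_s)$ for all $s>0$. Hence \eqref{vi_u} is \eqref{vi}, the identity \eqref{energy} holds, and $|V_s|=|V_{s-}|$ because $\cE$ is continuous.
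\end{proof}

\subsection{The second estimate}

\begin{lem}\label{l:occ}
Let $X$ be the limit in law of a subsequence of $(X^n)$ for the smooth approximation. For all $0<\eps<T$ and $\delta>0$ there are a constant $C$ and a measure $\nu\le\mathrm{Law}(X)$ on $\mathcal C$, of mass at least $1-\delta$, such that
\begin{equation}\label{occ}
 \nu\{x:x_t\in A\}\le C|A|\qquad\text{for all }t\in[\eps,T]\text{ and all Borel }A\subset\R^d\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal B\subset D\times\R^d$ be a closed ball centred at $z_0$, and let $\tau_n$ be the exit time of $Z^n$ from it. The drifts $F_n$ are uniformly bounded on $\mathcal B$. Since decreasing $\eps$ only strengthens the claim, we may assume that $\eps\le1$ and $\P(\tau_n\le\eps)\le\delta/3$ for all $n$.

Put $a_n:=\sigma_n\sigma_n^T$ and $c_n:=\frac12\dive_va_n$, which is bounded uniformly in $n$. Define
\[
 \theta_t:=\sigma_n^{-1}(Z^n_t)\big(-F_n(Z^n_t)1_{\{t\le\eps\wedge\tau_n\}}+c_n(Z^n_t)1_{\{\eps<t\le T\}}\big)\,,\qquad
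 \zeta_n:=e^{\int_0^T\theta\cdot dW-\frac12\int_0^T|\theta|^2dt}\,.
\]
The process $\theta$ is uniformly bounded, so $\Q_n:=\zeta_n\P$ is a probability measure and $\E\zeta_n^{-1}\le C$. By Girsanov's theorem, under $\Q_n$ the process $Z^n$ solves the free equation \eqref{free}, with $\sigma_n$, up to time $\eps\wedge\tau_n$. Therefore \eqref{gauss} gives
\begin{equation}\label{start}
 \Q_n(\tau_n>\eps,\ Z^n_\eps\in A')\le C\eps^{-2d}|A'|\qquad\text{for Borel }A'\subset\R^{2d}\,.
\end{equation}
On $[\eps,T]$, under $\Q_n$, it is the diffusion with generator
\[
 L_nf=v\cdot\nabla_xf+F_n\cdot\nabla_vf+\tfrac12\dive_v(a_n\nabla_vf)\,.
\]
The potentials do not depend on $v$, so the formal adjoint satisfies $L_n^*1=-\dive_vb_n\le C$. It follows that the semigroup $S^n_t$ of this diffusion obeys
\begin{equation}\label{subinv}
 \int S^n_tf\,dz\le e^{Ct}\int f\,dz\qquad\text{for Borel }f\ge0\,.
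\end{equation}
Indeed, it suffices to take $0\le f\in C_c^\infty$. Then $S^n_tf$ solves the backward equation classically, and it decays faster than any power of $|z|$ because the coefficients grow at most linearly. Test the equation with a cutoff $\chi_R=\chi(\cdot/R)$. The functions $L_n^*\chi_R$ are bounded uniformly in $R\ge1$ and tend to $L_n^*1$, so \eqref{subinv} follows from Gronwall's lemma.

Let $\Omega_n:=\{\tau_n>\eps,\ \zeta_n\ge1/j,\ \sup_{t\le T}|V^n_t|\le j\}$. By \eqref{est1}, we can fix $j$ so that $\P(\Omega_n)\ge1-\delta$ for all $n$. For $t\in[\eps,T]$, the Markov property, \eqref{start} and \eqref{subinv} yield
\[
 \P(\Omega_n\cap\{X^n_t\in A\})\le j\,\Q_n(\tau_n>\eps,\ X^n_t\in A,\ |V^n_t|\le j)\le C|A|\,.
\]
The measures $\P(\Omega_n\cap\{X^n\in\cdot\})$ are tight. Any limit point $\nu$ along the given subsequence has the required properties: \eqref{occ} passes to the limit for open sets, and extends to Borel sets by regularity.
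\end{proof}

\section{Uniqueness and strong solutions}\label{s:uniq}

\subsection{Estimates on the potential}

Let $\mu:=\Delta(U+\Pi)$. This is a non-negative Radon measure on $D$, which we extend by zero outside $D$.

\begin{lem}\label{l:osc}
Let $B(x,4r)\subset D$ and $|\tilde x-x|\le r$. If $\xi\in\partial U(x)$, $\tilde\xi\in\partial U(\tilde x)$, $\eta\in\partial\Pi(x)$ and $\tilde\eta\in\partial\Pi(\tilde x)$, then
\[
 |\xi-\tilde\xi|+|\eta-\tilde\eta|\le C_d\,r^{1-d}\mu(B(x,4r))\,.
\]
\end{lem}

\begin{proof}
We treat $U$, the proof for $\Pi$ being the same. The function $f(y):=U(y)-U(x)-\xi\cdot(y-x)$ is convex and non-negative, and $\tilde\xi-\xi\in\partial f(\tilde x)$. By the subgradient inequality, and then Jensen's inequality on balls of radius $r$,
\[
 r|\tilde\xi-\xi|\le\sup_{|y-x|\le2r}f(y)\le\frac{3^d}{|B(x,3r)|}\int_{B(x,3r)}\big(U(y)-U(x)\big)\,dy\,.
\]
Suppose first that $U$ is smooth, and let $\phi(s)$ be the mean of $U-U(x)$ over $\partial B(x,s)$. Then $\phi$ is convex and non-decreasing, $\phi(0)=0$, and $\phi'(s)=C_ds^{1-d}\Delta U(B(x,s))$. So $\phi(s)\le3r\phi'(3r)$ for $s\le3r$. Hence the mean of $U-U(x)$ over $B(x,3r)$ is at most $C_dr^{2-d}\Delta U(B(x,3r))$. By mollification this remains true for a general $U$, with $B(x,4r)$ on the right-hand side.
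\end{proof}

For every integer $M>\max\{U(x_0),|x_0|\}$ we introduce
\[
 Q_M:=\{x:U(x)\le M,\ |x|\le M\}\,,\qquad \ell(x):=\dist(x,\R^d\setminus Q_M)\,.
\]
The set $Q_M$ is compact and convex, with $\emptyset\ne\inte Q_M\subset D$. The function $\ell$ is $1$-Lipschitz, and concave on $Q_M$. Let $\Sigma_M$ be the set of points of $\partial Q_M$ at which the outer unit normal is not unique. Convex functions are differentiable almost everywhere, so $\mathcal H^{d-1}(\Sigma_M)=0$. Finally, for $0<\rho\le1/2$, we set
\[
 \Gamma_\rho(x):=\rho^{-d}\ell(x)^{1-d}\mu\big(B(x,\rho\ell(x))\big)\quad\text{if }\ell(x)>0\,,\qquad \Gamma_\rho(x):=0\quad\text{otherwise}\,.
\]
The dependence of $\ell$ and $\Gamma_\rho$ on $M$ is left implicit.

\begin{lem}\label{l:weight}
We have $\int\ell\,d\mu<\infty$, and for all $\delta>0$ and $0<\rho\le1/2$
\[
 \int_{\{\ell<\delta\}}\Gamma_\rho\,dx\le C_d\int_{\{\ell<2\delta\}}\ell\,d\mu\,.
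\]
\end{lem}

\begin{proof}
The convex function $\Phi:=U+\Pi$ is bounded on $Q_M$. Its variation on any segment in $Q_M$ is at most twice its oscillation, so $\nabla\Phi\in L^1(Q_M)$. For $\eps>0$, the function $(\ell-\eps)^+$ is $1$-Lipschitz with compact support in $\inte Q_M$. Thus
\[
 \int(\ell-\eps)^+\,d\mu=-\int\nabla(\ell-\eps)^+\cdot\nabla\Phi\,dx\le\|\nabla\Phi\|_{L^1(Q_M)}\,,
\]
and we let $\eps\searrow0$. For the second claim, note that $|y-x|<\rho\ell(x)$ implies $\ell(x)/2<\ell(y)<2\ell(x)$ and $x\in B(y,2\rho\ell(y))$. By Fubini's theorem, the left-hand side is at most
\[
 C_d\int_{\{0<\ell<2\delta\}}\rho^{-d}\ell(y)^{1-d}\,|B(y,2\rho\ell(y))|\,\mu(dy)\,.\qedhere
\]
\end{proof}

\subsection{Regular paths}

From now on $\rho$ tends to $0$ along the sequence $2^{-k}$, $k\ge1$.

\begin{defin}[Regular path]
A locally Lipschitz path $x$ starting at $x_0$ is regular if $U(x_t)$ is locally bounded in $t$ and the following holds for all $M$ and all rational $0<\eps<T$:
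\begin{itemize}
 \item[(R1)] $x_t\notin\Sigma_M$ for every $t\in(\eps,T)$;
 \item[(R2)] $\liminf_{\rho\to0}\rho^{-1}\big|\{t\in[\eps,T]:\dist(x_t,\partial Q_M)<\rho\}\big|<\infty$;
 \item[(R3)] $I(\delta):=\liminf_{\rho\to0}\int_\eps^T\Gamma_\rho(x_t)1_{\{\ell(x_t)<\delta\}}\,dt$ is finite for all $\delta>0$, and $I(0+)=0$;
 \item[(R4)] $\lim_{h\to0}\liminf_{\rho\to0}\int_0^h\rho^{-d}t^{1-d}\mu(B(x_t,\rho t))\,dt=0$.
\end{itemize}
\end{defin}

\begin{prop}\label{p:regular}
Let $Z$ be a solution obtained in Lemma~\ref{l:limit} from a subsequence of the smooth approximation. Then $X$ is almost surely regular.
\end{prop}

\begin{proof}
The local boundedness of $U(X)$ follows from \eqref{energy}. Fix $M,\eps,T$. Since the measures $\nu$ of Lemma~\ref{l:occ} have mass arbitrarily close to $1$, it is enough to prove (R1)--(R3) $\nu$-almost everywhere. For non-negative Borel functions $f_\rho$, Fatou's lemma and \eqref{occ} give
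\begin{equation}\label{fatou}
 \int\Big(\liminf_{\rho\to0}\int_\eps^Tf_\rho(x_t)\,dt\Big)\,\nu(dx)\le C\liminf_{\rho\to0}\int_{\R^d}f_\rho(y)\,dy\,.
\end{equation}

If $d=1$, then $\Sigma_M$ is empty. Otherwise, cover it by balls $B(y_i,r_i)$ with $r_i\le\rho$ and $\sum_ir_i^{d-1}\le\rho$, and take $f_\rho:=\sum_ir_i^{-1}1_{B(y_i,2r_i)}$. The right-hand side of \eqref{fatou} vanishes. But if a path is $L$-Lipschitz on $[\eps,T]$ and meets $\Sigma_M$ at a time in $(\eps,T)$, then $\int_\eps^Tf_\rho(x_t)\,dt\ge1/L$ for all small $\rho$. This proves (R1).

The $\rho$-neighbourhood of $\partial Q_M$ has volume $O(\rho)$. Taking for $f_\rho$ its indicator function divided by $\rho$, we get (R2). Taking $f_\rho:=\Gamma_\rho1_{\{\ell<\delta\}}$ and using Lemma~\ref{l:weight}, we get $\int I(\delta)\,d\nu\le C\int_{\{\ell<2\delta\}}\ell\,d\mu$. This bound is finite and tends to $0$ with $\delta$. As $I$ is monotone, (R3) follows.

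We turn to (R4). Let $\tau>0$ be the exit time of $Z$ from a closed ball $\mathcal B\subset D\times\R^d$ centred at $z_0$. By Remark~\ref{r:basic}, $G$ is Lipschitz on $[0,\tau]$ with a deterministic constant. By Girsanov's theorem, under an equivalent probability measure $Z$ coincides on $[0,\tau\wedge1]$ with a solution $\bar Z$ of \eqref{free}. Property (R4) depends only on the germ of the path at $0$. So it suffices to prove it for $\bar X$, with $\mu$ replaced by its restriction $\mu_0$ to a small ball centred at $x_0$.

Since $\nabla(U+\Pi)$ is bounded near this ball, testing with a cutoff function gives $\mu_0(B(y,s))\le Cs^{d-1}$ for all $y$ and $s$. By \eqref{gauss}, the density $q_t$ of $\bar X_t$ satisfies
\[
 q_t(x)\le Ct^{-3d/2}\exp\big(-|x-x_0-tv_0|^2/(Ct^3)\big)\,.
\]
Summing over a grid of cubes of side $t^{3/2}$, we find $\int q_t(y+e)\,\mu_0(dy)\le Ct^{-3/2}$ for every $e\in\R^d$. Consequently
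\[
 \E\,\mu_0(B(\bar X_t,r))=\int_{B(0,r)}\int q_t(y+e)\,\mu_0(dy)\,de\le Cr^dt^{-3/2}\,.
\]
With $r=\rho t$, the integral in (R4) has expectation at most $C\int_0^ht^{-1/2}dt=2C\sqrt h$, uniformly in $\rho$. We conclude by Fatou's lemma and monotonicity in $h$.
\end{proof}

\subsection{The impacts}

\begin{lem}\label{l:impact}
Let $(x,v,g)$ be an elastic motion with $x$ regular. Let $s>0$, and let $M$ be an integer larger than $\sup_{t\le s+1}\max\{U(x_t),|x_t|\}$. There is $c>0$ such that
\begin{equation}\label{cone}
 \ell(x_t)\ge c|t-s|\qquad\text{for all $t$ close enough to $s$}\,.
\end{equation}
If $x_s\in D$, this holds for every $c>0$. If $x_s\in\partial D$, then $\overline D$ has a unique outer unit normal $\nn$ at $x_s$, and $v_{s-}\cdot\nn>0$. In that case every elastic motion $(\tilde x,\tilde v,\tilde g)$ with $\tilde x_s=x_s$ and $\tilde v_{s-}=v_{s-}$ satisfies
\begin{equation}\label{spec}
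 \tilde v_s=v_{s-}-2(v_{s-}\cdot\nn)\nn\,.
\end{equation}
\end{lem}

\begin{proof}
If $x_s\in D$, then $U$ is continuous at $x_s$, so $\ell(x_s)>0$ and the claim is clear.

Let $x_s\in\partial D$. Then $x_s\in\partial Q_M$, and by (R1) the set $Q_M$ has a unique outer unit normal $\nn$ there. The normal cone to $\overline D\supset Q_M$ at $x_s$ is non-trivial and contained in $\R_+\nn$, so it equals $\R_+\nn$. For $t\le s+1$ we have $x_t\in Q_M$, whence
\[
 0\le\dist(x_t,\partial Q_M)\le(x_s-x_t)\cdot\nn\,.
\]
In particular $v_{s-}\cdot\nn\ge0$. If equality held, the distance above would be $o(s-t)$ as $t\nearrow s$. For every $A>0$ and all small $\rho$, it would then be less than $\rho$ on $(s-A\rho,s)$, contradicting (R2). So $v_{s-}\cdot\nn>0$.

By Remark~\ref{r:basic}, $\tilde v_s=v_{s-}-\alpha\nn$ for some $\alpha\ge0$. The condition $|\tilde v_s|=|v_{s-}|$ leaves the values $\alpha=0$ and $\alpha=2v_{s-}\cdot\nn$. The first is impossible, because $\tilde x$ stays in $\overline D$. This proves \eqref{spec}, which applies in particular to $v_s$.

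Now $v_s\cdot\nn<0$. The ray $x_s+\R_+v_s$ meets $\inte Q_M$, since otherwise a separating hyperplane would provide an outer normal $\nn'$ at $x_s$ with $v_s\cdot\nn'\ge0$. By concavity, $\ell(x_s+hv_s)\ge2ch$ for some $c>0$ and all small $h>0$. As $x_{s+h}=x_s+hv_s+o(h)$, we get \eqref{cone} for $t>s$. The same argument with $-v_{s-}$ gives it for $t<s$.
\end{proof}

\subsection{Absence of branching}

The next result is deterministic and is the core of the proof. Nothing is required of the second motion beyond Definition~\ref{d:motion} and \eqref{control}.

\begin{prop}\label{p:branch}
Let $(x,v,g)$ and $(\tilde x,\tilde v,\tilde g)$ be elastic motions from $z_0$, with $x$ regular. Let $\kappa(t)$ be the total variation of $g-\tilde g$ on $[0,t]$. Suppose that for every $T$ there is $\Lambda>0$ such that
\begin{equation}\label{control}
 |v_t-\tilde v_t|\le\Lambda\,\kappa(t)\qquad\forall\,t\le T\,.
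\end{equation}
Then the two motions coincide.
\end{prop}

\begin{proof}
Suppose that $s:=\inf\{t:\kappa(t)>0\}$ is finite, and fix $\Lambda$ for $T=s+1$.

Assume first that $s>0$. Choose $M$ and $c$ as in Lemma~\ref{l:impact}, and rational numbers $0<\eps<s<T'$. By \eqref{control} the motions agree on $[0,s)$, so $\tilde x_s=x_s$ and $\tilde v_{s-}=v_{s-}$. If $x_s\in D$, neither velocity jumps at $s$. If $x_s\in\partial D$, both jump according to \eqref{spec}. In both cases $\tilde v_s=v_s$ and $\kappa(s)=0$.

It follows that $|x_t-\tilde x_t|=o(t-s)$ as $t\searrow s$. By \eqref{cone}, both paths lie in $D$ on some interval $(s,s+h)$ with $h<1$. On that interval Remark~\ref{r:basic} gives
\[
 \kappa(t)=\int_s^t\big|(\xi-\tilde\xi)-(\eta-\tilde\eta)\big|\,dr\,,\qquad |x_t-\tilde x_t|\le\Lambda(t-s)\kappa(t)\,,
\]
where $\xi,\eta$ and $\tilde\xi,\tilde\eta$ are subgradients of $U,\Pi$ along $x$ and $\tilde x$. The function $\kappa$ is continuous on $[s,s+h)$ and positive after $s$. So for all small $\rho$ there is a first time $t_\rho>s$ with
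\[
 \kappa(t_\rho)=\frac{c\rho}{4\Lambda}\,,
\]
and $t_\rho\searrow s$ as $\rho\to0$. For $t\in(s,t_\rho]$ we then have
\[
 |x_t-\tilde x_t|\le\frac{\rho\,c(t-s)}4\le\frac{\rho\,\ell(x_t)}4\,.
\]
Lemma~\ref{l:osc}, with $r=\rho\ell(x_t)/4$, bounds the integrand in $\kappa$ by $C_d\,\rho\,\Gamma_\rho(x_t)$. Dividing by $\rho$, we conclude that
\begin{equation}\label{key}
 c\le C_d\Lambda\int_s^{t_\rho}\Gamma_\rho(x_t)\,dt\qquad\text{for all small }\rho\,.
\end{equation}
Let $I$ be the function in (R3) for the interval $[\eps,T']$. If $x_s\in D$, then $c$ is arbitrary, while \eqref{key} gives $c\le C_d\Lambda I(M+1)<\infty$. If $x_s\in\partial D$, then $\ell(x_s)=0$. For every $\delta>0$ we have $\ell(x_t)<\delta$ on $(s,t_\rho)$ when $\rho$ is small, so $c\le C_d\Lambda I(\delta)$ and hence $c\le0$. Both cases are contradictory.

Finally, let $s=0$. Both paths lie in $D$ for small times. We repeat the argument with $c=1$, applying Lemma~\ref{l:osc} with $r=\rho t/4$. This yields
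\[
 1\le C_d\Lambda\int_0^{t_\rho}\rho^{-d}t^{1-d}\mu(B(x_t,\rho t))\,dt
\]
for all small $\rho$, with $t_\rho\to0$, which contradicts (R4). Thus $\kappa\equiv0$, and \eqref{control} concludes the proof.
\end{proof}

\subsection{Conclusion of the proof}

\begin{lem}\label{l:compare}
If $Z$ and $\tilde Z$ are solutions on the same stochastic basis and $X$ is almost surely regular, then $Z$ and $\tilde Z$ are indistinguishable.
\end{lem}

\begin{proof}
Let $\Xi:=Z-\tilde Z$ and $R:=(0,G-\tilde G)$. Consider the Lipschitz maps $f_0(z):=(v,b(z))$ and $f_i(z):=(0,\sigma(z)e_i)$, $i=1,\dots,d$. The matrices
\[
 A^i_t:=\big(f_i(Z_{t-})-f_i(\tilde Z_{t-})\big)\,\Xi_{t-}^T/|\Xi_{t-}|^2\,,
\]
set equal to $0$ when $\Xi_{t-}=0$, are bounded and predictable. They satisfy
\[
 d\Xi_t=A^0_t\Xi_{t-}\,dt+\sum_{i=1}^dA^i_t\Xi_{t-}\,dW^i_t-dR_t\,,\qquad\Xi_0=0\,.
\]
Let $\Psi$ solve $d\Psi=A^0\Psi\,dt+\sum_iA^i\Psi\,dW^i$ with $\Psi_0=I$. It is continuous and invertible, with
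\[
 d\Psi^{-1}=-\Psi^{-1}\Big(A^0-\sum_{i=1}^d(A^i)^2\Big)dt-\sum_{i=1}^d\Psi^{-1}A^i\,dW^i\,.
\]
The product rule gives $\Xi_t=-\Psi_t\int_{(0,t]}\Psi_r^{-1}\,dR_r$. Hence \eqref{control} holds almost surely, with $\Lambda=\sup_{[0,T]}|\Psi|\,\sup_{[0,T]}|\Psi^{-1}|$, and Proposition~\ref{p:branch} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wp}]
Let $(Z^n)$ be the smooth approximation on the given basis, and let $(\hat Z^n)$ come from any admissible approximation. For any pair of subsequences, the triples $(Z^{n_k},\hat Z^{m_k},W)$ are tight in $\cX\times\cX\times\mathcal C$. By Skorokhod's theorem, copies of a further subsequence converge almost surely, on another probability space, to some $(Z',\hat Z',W')$. The independence of the increments of $W$ from the past is preserved in the limit. So $W'$ is a Brownian motion for the augmented right-continuous filtration generated by $(X',\hat X',W')$. By Lemma~\ref{l:limit}, $Z'$ and $\hat Z'$ are solutions, and by Proposition~\ref{p:regular}, $X'$ is regular. Lemma~\ref{l:compare} gives $Z'=\hat Z'$.

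Take $\hat Z^n=Z^n$. We use the criterion of Gy\"ongy and Krylov \cite[Lem.~1.1]{GK}: a sequence in a Polish space converges in probability if every pair of subsequences has a joint subsequential limit law carried by the diagonal. Thus $Z^n\to Z$ in probability in $\cX$, on the original basis, and $X$ is adapted to the augmented filtration of $W$. Lemma~\ref{l:limit} and Proposition~\ref{p:regular}, applied to an almost surely convergent subsequence, show that $Z$ is a strong solution, that it satisfies \eqref{energy}, and that $X$ is regular. By Lemma~\ref{l:compare}, every other solution coincides with $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pbp}]
Fix $\omega$ such that $(X,V,G)(\omega)$ is an elastic motion satisfying the stated equation and $X(\omega)$ is regular. If $(x,v,g)$ is another such motion, the noise cancels in the difference. Since $b$ is Lipschitz, Gronwall's lemma gives \eqref{control}, and Proposition~\ref{p:branch} applies.
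\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
In the proof of Theorem~\ref{t:wp} we saw that every joint limit law of $(Z^n,\hat Z^n)$ is carried by the diagonal. Hence $\hat Z^n\to Z$ in probability in $\cX$. We now drop the hats and fix $t>0$. From any subsequence we can extract a further one along which, almost surely, $Z^n\to Z$ in $\cX$ and $N^n$ converges in $\mathcal C$. By Lemma~\ref{l:occ} the law of $X_t$ is absolutely continuous, so $X_t\in D$ almost surely. Then $K^n$ and $H^n$ are equi-Lipschitz near $t$, and $(V^n)$ is equicontinuous there. Therefore $V^n_t\to V_t$.
\end{proof}

\section{Regularity and long-time behaviour}\label{s:reg}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
The absolute continuity of the law of $X_t$ follows from Lemma~\ref{l:occ}, and (iii) from Lemma~\ref{l:limit}. The set $J$ is closed and does not contain $0$. Its points are isolated by \eqref{cone}, so it is locally finite. The rest of (i) is contained in Lemma~\ref{l:impact}. The functions $U$ and $\Pi$ are differentiable almost everywhere in $D$. By Fubini's theorem, almost surely they are differentiable at $X_t$ for a.e.~$t$. Remark~\ref{r:basic} then gives $dG=\nabla\psi(X)\,dt$ outside $J$, and the atoms of $dG$ are described in (i). Since $G$ has locally bounded variation, (ii) follows.
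\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:erg}]
Let $\varphi_n$ be the centred Gaussian density with covariance $I/n$, and set
\[
 U_n(x):=-\ln\big(e^{-U}*\varphi_n\big)(x)+|x|^2/n\,.
\]
This function is smooth, and $U_n(x)\ge|x|^2/n$ because $e^{-U}\le1$. It is convex by Pr\'ekopa's theorem, and differentiating the convolution gives $D^2U_n\le(n+2)I$. The function $e^{-U}$ is bounded, upper semicontinuous, and continuous in $D$. It follows that $(U_n)$ is admissible. Moreover $e^{-U_n}\to e^{-U}$ in $L^1(\R^d)$, so the corresponding Gibbs measures $\pi_n$ converge to $\pi$ in total variation.

Let $P^n_t$ be the semigroup of \eqref{app}, let $f$ be bounded and continuous, and let $P_tf(z_0):=\E f(Z_t)$. By Theorem~\ref{t:conv},
\[
 P^n_tf(z^n)\to P_tf(z)\qquad\text{whenever }z^n\to z\in D\times\R^d\,.
\]
Since $Z^n_s\to Z_s\in D\times\R^d$ in probability, we can pass to the limit in $\E[f(Z^n_{s+t})\,|\,\mathscr F_s]=P^n_tf(Z^n_s)$ and obtain the Markov property. Passing to the limit in $\pi_n(P^n_tf)=\pi_n(f)$ shows that $\pi$ is invariant. In particular, $P_t$ is a contraction on $L^2(\pi)$.

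We now use two known results. First, the spectral gaps of two log-concave probability measures at total variation distance at most $1/2$ agree up to a universal factor \cite[Thms.~1.5 and 5.5]{Mil}. So the spectral gap $m_n$ associated with $U_n$ is at least $c'm$ for large $n$, with $c'$ universal. Second, \cite[Thm.~1]{CLW} applies to smooth convex potentials with bounded Hessian and at least quadratic growth. It gives, with universal constants $C$ and $c''$,
\[
 \|P^n_tf-\pi_n(f)\|_{L^2(\pi_n)}\le C\exp\Big(-\frac{c''m_n\gamma\,t}{(\sqrt{m_n}+\gamma)^2}\Big)\|f-\pi_n(f)\|_{L^2(\pi_n)}\qquad\forall\,f\in C_c^\infty(\R^{2d})\,.
\]
The rate is increasing in $m_n$. Letting $n\to\infty$, we get the stated inequality for $f\in C_c^\infty(\R^{2d})$, and then for all $f\in L^2(\pi)$ by density.
\end{proof}

\end{document}
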